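\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Optimal stopping of Gauss--Markov bridges:\\ sharp regularity and uniqueness of the boundary}
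\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of stopping a Gauss--Markov bridge so as to maximize its mean. The integral equation for the optimal stopping boundary is established whenever the drift has bounded variation, without smoothness or mean reversion. For a mean-reverting bridge whose coefficients have H\"older order $\alpha$, the boundary has order $\alpha$ if $\alpha\le1/2$ and order $\alpha+1/2$ if $\alpha>1/2$. Both exponents are optimal. In the second range the boundary is, up to null sets, the only measurable solution of its integral equation. We also obtain its expansion at the horizon.
\end{abstract}

\section{Introduction}

The Optimal Stopping Problem (OSP) of maximizing the mean of a Brownian bridge was solved by \cite{Shepp}. If the bridge is pinned at $z$ at time $T$, its Optimal Stopping Boundary (OSB) is $z+K\sqrt{T-t}$, with $K\approx0.8399$. Shepp's argument turns the bridge into a Brownian Motion (BM) by a change of time and space. Other gain functions were considered by \cite{EW}, Ornstein--Uhlenbeck bridges by \cite{ADGa}, and random pinning points by \cite{AD}, among others.

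Our starting point is the work of \cite{ADGb} on Gauss--Markov Bridges (GMBs), written as $\rd X_t=\theta(t)(\kappa(t)-X_t)\,\rd t+\nu(t)\,\rd B_t$. For continuously differentiable coefficients with $\theta>0$, they show that the OSB is locally Lipschitz on $[0,T)$. They also characterize it as the only continuous solution of bounded variation of a Volterra equation, referring for uniqueness to the method of \cite{Peskir}. Three questions remain. Which hypotheses does the equation need? How regular is the OSB? Does the equation have other solutions?

Several general results bear on the second question. \cite{DS} give conditions for an OSB to be Lipschitz, and \cite{DL} upgrade Lipschitz boundaries to $C^1$ when the data are differentiable. In the parabolic obstacle problem, \cite{LM} show that the free boundary is $C^1$ in the parabolic metric near regular points if the source is Dini continuous. In one space dimension this means increments of order $o(|t-t'|^{1/2})$. More is known for smoother sources; see \cite{TL} and the classical work of \cite{KN}. The closest precedent for our exponents is due to \cite{CCS}. They prove, by a hodograph transformation, that the boundary in the inverse first-passage problem is half a derivative smoother than a prescribed positive density. For a GMB, the role of that density is played by the drift evaluated on the unknown boundary, and this quantity may vanish.

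In this paper we answer the three questions. First, the integral equation holds for every GMB whose drift has bounded variation, even if the drift is singular or $\theta$ changes sign. The stopping set is then a band that may have two boundaries. Second, coefficients of H\"older order $\alpha>0$ give boundaries of order $\alpha+1/2$ wherever the band has positive width and the drift on the boundary is not zero. For $\theta>0$, the optimal exponent on the whole of $[0,T)$ is
\[
\alpha\quad\text{if }0<\alpha\le\tfrac12,\qquad\qquad \alpha+\tfrac12\quad\text{if }\alpha>\tfrac12,
\]
so it jumps at $\alpha=1/2$. In particular, under the hypotheses of \cite{ADGb} the OSB has a $1/2$-H\"older derivative, and $1/2$ cannot be increased. Third, for $\theta>0$ and $\alpha>1/2$, the equation has only one measurable solution up to null sets, whereas the usual argument requires continuous candidates. We also show that the OSB equals $z+K(\int_t^T\nu^2)^{1/2}+o(T-t)$ at the horizon. Theorems \ref{th:solution} and \ref{th:regularity} contain the precise statements.

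We use the change of variables of \cite{Shepp} and \cite{ADGb}, and the decomposition of the value process with a local time due to \cite{Jacka}. As in \cite{DS}, we compare time and space increments of the value function near the OSB. The new ingredient is a bound on truncated moments of the optimal stopping time, which improves itself until the boundary has an exponent above $1/2$. The classical jump relation for heat potentials \citep{Friedman} then gives an elliptic equation of order $1/2$ for the boundary. Measurable uniqueness relies on doubling the space variable, a device from the theory of viscosity solutions \citep{CIL}.

Section \ref{sec:GMB} describes the bridges, and Section \ref{sec:formulation} passes to an infinite-horizon OSP. Section \ref{sec:solution} solves that problem, Section \ref{sec:regularity} studies its boundary, and Section \ref{sec:reverting} treats the mean-reverting case. The main theorems are assembled in Section \ref{sec:original}, and Section \ref{sec:conclusions} lists what remains open.

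\section{Gauss--Markov bridges}\label{sec:GMB}

We start from a continuous, non-degenerate Gauss--Markov process in the form given by \cite{MM}, namely $\wt X_t=\wt m(t)+\wt\beta(t)B_{\wt h(t)}$, $t\in[0,T]$. Here $B$ is a standard BM, the three functions are continuous, $\wt\beta$ is positive, and $\wt h$ is positive and strictly increasing. Set
\[
h:=\frac1{\wt h(T)-\wt h},\qquad \beta:=\frac{\wt\beta}{h},\qquad m:=\wt m+\frac{z-\wt m(T)}{\wt\beta(T)}\,\wt\beta .
\]
By time inversion, the GMB obtained by conditioning on $\wt X_T=z$ is
\begin{equation}\label{eq:rep}
X_t=m(t)+\beta(t)Y_{h(t)},\quad t<T,\qquad X_T=m(T)=z,
\end{equation}
where $Y$ is a BM. Our only standing assumption is that \emph{$\wt m$ and $\wt\beta$ have bounded variation on $[0,T]$}. Then $X$ has the drift $\rd m+(X-m)\,\rd\beta/\beta$, which may be singular.

We say that $X$ \emph{has coefficients} on an interval if $\wt m,\wt\beta,\wt h$ are $C^1$ there and $\wt h'>0$. On such an interval, $\rd X_t=\mu(t,X_t)\,\rd t+\nu(t)\,\rd B_t$ for some BM $B$, where $\mu(t,x):=\mu_0(t)-\theta(t)x$ and the coefficients are
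\[
\theta=-\beta'/\beta,\qquad \mu_0=m'+\theta m,\qquad \nu=\beta\sqrt{h'}=\wt\beta\sqrt{\wt h'}.
\]
We call $X$ \emph{mean-reverting} if $\wt m,\wt\beta,\wt h\in C^1([0,T])$, $\wt h'>0$ on $[0,T]$, and $\theta>0$ on $[0,T)$. In that case $\kappa:=\mu_0/\theta$. The results of \cite{ADGb} concern mean-reverting bridges with $C^1$ coefficients. They regard $\theta>0$ as automatic, but it is a restriction.

\begin{example}[A bridge that is not mean-reverting]\label{ex:two}
Let $T=1$, $z=0$, and $\wt X_t=N(1-t)+e^{2t}B_{1+t}$. Then $\beta(t)=e^{2t}(1-t)$, and $\theta(t)=(1-t)^{-1}-2$ is negative for $t<1/2$. Remark \ref{rm:two} shows that this bridge has two stopping boundaries for large $N$.
\end{example}

Regularity is measured in the H\"older--Zygmund spaces $\Lambda^\gamma$, $\gamma>0$, with norm $\|\cdot\|_\gamma$ on $\R$. For non-integer $\gamma$ this is the usual H\"older space, and for integer $\gamma$ it contains the functions with $\gamma$ bounded continuous derivatives. On an interval, membership is always understood locally. Write $\Delta_rF:=F(\cdot+r)-F$. We use the following standard facts; see \citet[Chapter 2]{BCD} and \citet[Chapter 13]{Taylor}.
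\begin{itemize}
\item[(Z1)] $\|F_1F_2\|_\gamma\le C(\|F_1\|_\infty\|F_2\|_\gamma+\|F_1\|_\gamma\|F_2\|_\infty)$. Smooth functions of elements of $\Lambda^\gamma$ are in $\Lambda^\gamma$. If $\chi$ is smooth and $\chi(0)=0$, then $\|\chi(F)\|_\gamma\le C\|F\|_\gamma$, where $C$ depends on a bound for $\|F\|_\infty$.
\item[(Z2)] $\|\Delta_rF\|_\lambda\le Cr^{\gamma-\lambda}\|F\|_\gamma$ if $0\le\gamma-\lambda<1$. Also, $\|F\|_{(1-\vartheta)\lambda+\vartheta\gamma}\le C\|F\|_\lambda^{1-\vartheta}\|F\|_\gamma^\vartheta$ for $\vartheta\in[0,1]$.
\item[(Z3)] If $P$ is an elliptic pseudodifferential operator of order $1/2$ and $PF\in\Lambda^\lambda$ near a point, then $F\in\Lambda^{\lambda+1/2}$ near that point.
\item[(Z4)] If $h\in\Lambda^{1+\alpha}$ and $h'>0$, composition with $h$ or $h^{-1}$ preserves $\Lambda^\gamma$ for $\gamma<1+\alpha$.
\end{itemize}
Throughout, $C$ and $c_0$ are positive constants that may change between formulae, and $\phi$ and $\Phi$ are the standard normal density and distribution function.

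\section{Two equivalent formulations of the OSP}\label{sec:formulation}

The original problem is
\begin{equation}\label{eq:V}
V(t,x):=\sup_{\tau\le T-t}\mathsf{E}_{t,x}[X_{t+\tau}],
\end{equation}
where $X_t=x$ under $\mathsf E_{t,x}$ and $\tau$ ranges over stopping times. Put
\begin{equation}\label{eq:change}
s=h(t)\ge s_*:=h(0)>0,\qquad y=\frac{x-m(t)}{\beta(t)},\qquad a_1:=m\circ h^{-1},\qquad a_2:=\beta\circ h^{-1}.
\end{equation}
Let $G(s,y):=a_1(s)+a_2(s)y$, and let $Z_r:=(s+r,y+B_r)$ be the time-space BM started at $(s,y)$. Its generator is $\LL:=\partial_s+\frac12\partial_{yy}$. The second problem is
\[
W(s,y):=\sup_{\tau\le\infty}\E[G(Z_\tau)],\qquad G(Z_\infty):=z.
\]
Define $H:=W-G\ge0$, the stopping set $\cD:=\{H=0\}$ with time sections $\cD_s$, the continuation set $\cC:=\{H>0\}$, and $\sigma:=\inf\{r\ge0:Z_r\in\cD\}$.

Since $a_2(s)=\wt\beta(t)/s$, the standing assumption gives $a_2(s)\le C/s$ and $\int(|\rd a_1|+\sqrt s\,|\rd a_2|)<\infty$. Hence the process $A$ defined by
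\[
A_0=0,\qquad \rd A_r:=\rd a_1(s+r)+(y+B_r)\,\rd a_2(s+r)
\]
has integrable total variation, and $G(Z)-A$ is a martingale bounded in $L^2$. Therefore
\begin{equation}\label{eq:H}
H(s,y)=\sup_{\tau\le\infty}\E[A_\tau].
\end{equation}

\begin{proposition}[Equivalence and first properties]\label{pr:first}
We have $V(t,x)=W(s,y)$. The function $H$ is continuous. In $y$ it is convex and uniformly Lipschitz, and it tends to $\infty$ as $y\to-\infty$. Thus $\cD_s$ is empty or a closed interval with endpoints $-\infty<b(s)\le\bar b(s)\le\infty$. The time $\sigma$ is optimal, and $W(Z)$ is a supermartingale that is a martingale up to $\sigma$. On $\cC$, $W$ is smooth and $\LL W=0$.
\end{proposition}

\begin{proof}
The identity follows from \eqref{eq:rep}, since $h$ maps stopping times to stopping times. Locally uniformly in $(s,y)$, we have $G(Z_r)\to z$ as $r\to\infty$ and $|G(Z_r)|\le C(1+\sup_r|B_r|/(1+r))$, which is integrable. Dominated convergence gives the continuity of $W$. In $y$, $W$ is a supremum of affine functions with slopes in $[0,\max a_2]$, and $H\ge z-G$. The other assertions are the general theory for a continuous gain with integrable supremum \citep[Sections 2 and 7]{PS}.
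\end{proof}

\section{Solution of the infinite-horizon OSP}\label{sec:solution}

For a Borel set $\cE\subset[s_*,\infty)\times\R$, define
\[
H^\cE(s,y):=\E\Big[\int_0^\infty\Ind(Z_r\notin\cE)\,\rd A_r\Big].
\]
This function is continuous, by dominated convergence, because $\rd a_1$ and $\rd a_2$ have no atoms. By the Markov property,
\begin{equation}\label{eq:mart}
H^\cE(Z_r)+\int_0^r\Ind(Z\notin\cE)\,\rd A\quad\text{is a uniformly integrable martingale, and }H^\cE(Z_\infty)=0.
\end{equation}
We say that \emph{the drift is non-positive on $\cE$} if $\int\Ind(Z\in\cE)\,\rd A$ is non-increasing for every starting point. The next result needs no information on the regularity of $b$ or $\bar b$.

\begin{proposition}[Representation of the value function]\label{pr:rep}
We have $H=H^\cD$, and the drift is non-positive on $\cD$.
\end{proposition}

\begin{proof}
We first prove smooth fit at almost every time. Since $W(s,y)=\E[W(Z_{\sigma\wedge\delta})]$, $W(Z_\sigma)=G(Z_\sigma)$, and $G\le W$,
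\[
0\le W(s,y)-\E[W(Z_\delta)]\le\E\big[(G(Z_\sigma)-G(Z_\delta))\Ind(\sigma<\delta)\big]\le\E\Big[\int_0^\delta|\rd A|\Big].
\]
For almost every $s$ the last term is $O(\delta)$, locally uniformly in $y$. As $W$ is Lipschitz in $y$, the second derivative of $y\mapsto\E[W(Z_\delta)]$ is $O(\delta^{-1/2})$. Taking $\delta=\eps^{4/3}$ gives
\[
W(s,y+\eps)+W(s,y-\eps)-2W(s,y)\le C(\delta+\eps^2\delta^{-1/2})=o(\eps).
\]
Hence the convex function $H(s,\cdot)$ is $C^1$ for almost every $s$.

In the Doob--Meyer decomposition of $W(Z)$, let $\Pi$ be the increasing process. It is continuous and grows only when $Z\in\cD$. Let $L$ be the local time at zero of the non-negative continuous semimartingale $H(Z)$. Tanaka's formula gives $\int\Ind(Z\in\cD)\,\rd H(Z)=L/2$. Comparing finite-variation parts, as in \cite{Jacka}, we get
\[
\Pi=-\int\Ind(Z\in\cD)\,\rd A-L/2 .
\]
While $Z\in\cC$, the quadratic variation of $H(Z)$ has density $(\partial_yH)^2(Z)$. By convexity, $H(s,\cdot)$ has total variation at most $2\eps$ on the set where it is below $\eps$. The occupation formula and Fatou's lemma thus yield
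\begin{align*}
\E[L_R]&\le\liminf_{\eps\downarrow0}\frac1\eps\,\E\Big[\int_0^R\Ind(0<H(Z_r)<\eps)(\partial_yH)^2(Z_r)\,\rd r\Big]\\
&\le\liminf_{\eps\downarrow0}\int_0^R\frac{2}{\sqrt r}\,\sup\big\{|\partial_yH(s+r,y')|:0<H(s+r,y')<\eps\big\}\,\rd r .
\end{align*}
The supremum is bounded. It tends to zero whenever $H(s+r,\cdot)$ is $C^1$, since this function is convex and non-negative. So $L=0$ and $\Pi=-\int\Ind(Z\in\cD)\,\rd A$.

This proves the sign assertion, and shows that $H(Z)+\int\Ind(Z\in\cC)\,\rd A$ is a martingale. By \eqref{eq:H}, $\E[H(Z_R)]\le\E[\int_R^\infty|\rd A|]\to0$. Hence $H=H^\cD$.
\end{proof}

\begin{proposition}[Characterization of the stopping set]\label{pr:char}
Let $\cE$ be closed, with $H^\cE=0$ on $\partial\cE$. Then $H^\cE=0$ on $\cE$ and $H^\cE\le H$. If also $H^\cE>0$ outside $\cE$ and the drift is non-positive on $\cE$, then $\cE=\cD$.
\end{proposition}

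\begin{proof}
Stopping \eqref{eq:mart} on leaving the interior of $\cE$ gives $H^\cE=0$ on $\cE$. Stopping it at the entry time $\tau$ into $\cE$ gives $H^\cE=\E[A_\tau]\le H$. Under the additional hypotheses, every stopping time satisfies
\[
\E[A_\tau]\le\E\Big[\int_0^\tau\Ind(Z\notin\cE)\,\rd A+H^\cE(Z_\tau)\Big]=H^\cE(s,y).
\]
So $H^\cE=H$, and their zero sets coincide.
\end{proof}

\section{Regularity of the OSB}\label{sec:regularity}

In this section $I$ is an open interval on which $k:=a_1'$ and $w:=-a_2'$ exist and are continuous. No sign is imposed on $w$. To include the time $s_*$, one extends $k$ and $w$ slightly to the left, which does not alter $H$ for $s\ge s_*$. On $I$ we have $\rd A_r=f(Z_r)\,\rd r$, where
\[
f(s,y):=k(s)-w(s)y .
\]

For $s<S$ in $I$, \eqref{eq:mart} writes $H^\cE(s,\cdot)$ as a Gaussian average of $H^\cE(S,\cdot)$ plus the heat potential of $f\Ind_{\cE^c}$. Thus $\LL H^\cE=-f\Ind_{\cE^c}$ in the sense of distributions. The $L^1$ norms of the space and time derivatives of the heat kernel are $O(r^{-1/2})$ and $O(r^{-1})$. It follows that $\partial_yH^\cE$ is continuous on $I\times\R$, and that $H^\cE$ is locally $3/4$-H\"older in time.

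By Proposition \ref{pr:rep} this applies to $H$. Hence $Q:=-\partial_yH$ is continuous and vanishes on $\cD$. For stopping times $\tau$ such that $s+\tau$ stays in a compact subset of $I$,
\begin{align}
H(s,y)&\ge\E\Big[\int_0^\tau f(Z_r)\,\rd r+H(Z_\tau)\Big],&&\text{with equality if }\tau\le\sigma,\label{eq:DPP}\\
Q(s,y)&=\E\Big[\int_0^\tau w(s+r)\,\rd r+Q(Z_\tau)\Big]&&\text{if }\tau\le\sigma.\label{eq:Q}
\end{align}
The second formula holds because $\partial_yW=a_2-Q$ is bounded and $\LL\partial_yW=0$ on $\cC$. The first implies that $f\le0$ on $\cD$.

Define $\rho_R:=R^2\wedge\inf\{r:|B_r|=R\}$ and $\tau_R:=\sigma\wedge\rho_R$. On $\{\tau_R<\sigma\}$ we have $\tau_R+B_{\tau_R}^2\ge R^2$. Therefore
\begin{equation}\label{eq:exit}
\PP(\tau_R<\sigma)\le2R^{-2}\,\E[\tau_R],\qquad\E[\sigma\wedge R^2]\le3\,\E[\tau_R].
\end{equation}

\begin{remark}\label{rm:two}
In Example \ref{ex:two}, $H$ is non-increasing in $N$ by \eqref{eq:H}, and $f\le C-c_0N$ on compact sets. So \eqref{eq:DPP} and \eqref{eq:exit} give $H(s_*,y)\le(C-c_0N)\E[\tau_1]$ for $|y|\le1$. For large $N$, $\cD_{s_*}$ thus contains $[-1,1]$. It is also bounded: as $\beta(1/2)>\beta(0)$, waiting until $t=1/2$ beats stopping when $y$ is large.
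\end{remark}

The following estimate compares the problems started at two nearby points.

\begin{lemma}[Shift of the starting point]\label{lm:shift}
Let $(s,y)$ range over a compact subset of $I\times\R$, fix a small $\ell>0$, and let $\tau=\tau_\ell$. For small $|\eps|$ and $\delta\in[0,1]$,
\[
H(s+\eps,y-\delta)\ge H(s,y)+\delta Q(s,y)-C\,\E\big[\omega_\eps(\tau)+|\eps|^{3/4}\tau\big],
\]
where $\omega_\eps(r):=|\int_s^{s+r}\Delta_\eps k|+|\int_s^{s+r}\Delta_\eps w|$. If $k,w\in\Lambda^\alpha$ with $\alpha<1$, then $\omega_\eps(r)\le C\min\{r|\eps|^\alpha,|\eps|r^\alpha\}$ for $r\le\ell^2$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:DPP} at $(s+\eps,y-\delta)$ with the same stopping time $\tau$. The terminal term satisfies
\[
H(s+\eps+\tau,y-\delta+B_\tau)\ge H(Z_\tau)+\delta Q(Z_\tau)-C|\eps|^{3/4}\Ind(\tau<\sigma).
\]
Indeed, the right side is zero if $\tau=\sigma$, and otherwise we use H\"older continuity in time and convexity in space. The integrand equals
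\[
f(Z_r)+\delta w(s+r)+\Delta_\eps k(s+r)-(y-\delta+B_r)\Delta_\eps w(s+r).
\]
By the martingale property, $B_r$ may be replaced by $B_\tau$ in the expected integral of the last term, and $|B_\tau|\le\ell$. Now use \eqref{eq:DPP}--\eqref{eq:exit}. The bound on $\omega_\eps$ follows from $\int_s^{s+r}\Delta_\eps k=\int_s^{s+\eps}\Delta_rk$ and the same identity for $w$.
\end{proof}

Call $s\in I$ \emph{non-degenerate} if $\cD_s$ has non-empty interior and $f(s,b(s))<0$. We only treat $b$. The reflection $y\mapsto-y$ gives the same results for $\bar b$ at times where it is finite.

\begin{lemma}[Non-vanishing drift]\label{lm:drift}
Let $k,w\in\Lambda^\alpha$ with $\alpha>1/2$. If $(s,y)\in\cD$ and $f(s,y)=0$, then $f(s,\cdot)\equiv0$.
\end{lemma}

\begin{proof}
We may assume $\alpha<1$. Suppose that $w(s)>0$; the case $w(s)<0$ is symmetric. Let $\tau:=\delta\wedge\inf\{r:B_r=\sqrt\delta\}$. For $r<\delta$, optional stopping gives $-\E[B_r\Ind(\tau>r)]=\sqrt\delta\,\PP(\tau\le r)$. Since $f(Z_r)=-w(s)B_r+O(r^\alpha(1+|B_r|))$, scaling gives $H(s,y)\ge c_0\delta^{3/2}-C\delta^{1+\alpha}$. This is positive for small $\delta$, a contradiction.
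\end{proof}

\begin{proposition}[Continuity of the OSB]\label{pr:cont}
The non-degenerate times form an open set, on which $b$ is continuous. Near $(s_0,b(s_0))$, with $s_0$ non-degenerate, $\cD$ coincides with $\{y\ge b(s)\}$.
\end{proposition}

\begin{proof}
Take a compact interval $J'\subset\cD_{s_0}$ of length $3\ell$, lying above $b(s_0)$ and so close to it that $f\le-c_0$ near $\{s_0\}\times J'$. Let $J$ be its open middle third.

We claim that there are points $(s_n,y_n)\in\cD$ with $y_n\in J$ and $0<\eps_n:=s_n-s_0\to0$. If not, some rectangle $(s_0,s_0+\delta)\times J$ lies in $\cC$. The second differences of $H$ in $y$ equal those of $W$. They are non-negative, are annihilated by $\LL$ in a slightly narrower rectangle, and vanish at $s=s_0$. By the strong maximum principle they vanish in that rectangle. So $H(s,\cdot)$ is affine on $J$ for $s\in(s_0,s_0+\delta)$.

Solutions of the heat equation are analytic in space, so $H(s,\cdot)$ is affine on the component of $\R\setminus\cD_s$ that contains $J$. If this component has a finite endpoint, then $H=Q=0$ there, which forces $H=0$ on it. Otherwise $H(s,\cdot)$ is affine and non-negative on $\R$, hence constant, against Proposition \ref{pr:first}. The claim follows.

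On $J'$ we have $H(s,y)\le C|s-s_0|^{3/4}$. By convexity, $H(s_n,y)\le C\eps_n^{3/4}|y-y_n|$ for $|y-y_n|\le\ell$. Consider
\[
F(s,y):=\tfrac{c_0}2\big[(y-y_n)^2+(s-s_0-\eps_n/2)^+\big],
\]
which satisfies $F(s_n,y)\ge c_0|y-y_n|\sqrt{\eps_n/2}$. For large $n$, we get $F\ge H$ on the sides $s=s_n$ and $|y-y_n|=\ell$ of the rectangle $[s_0-\eps_n,s_n]\times[y_n-\ell,y_n+\ell]$.

Start at $(s,y_n)$ with $|s-s_0|\le\eps_n/2$, and let $\tau$ be the minimum of $\sigma$ and the exit time from this rectangle. By \eqref{eq:DPP},
\[
H(s,y_n)\le\E[-c_0\tau+F(Z_\tau)]\le\E\big[-c_0\tau+\tfrac{c_0}2(B_\tau^2+\tau)\big]=0 .
\]
Thus $(s,y_n)\in\cD$ for all $s$ near $s_0$. As $J'$ can be arbitrarily close to $b(s_0)$, $b$ is upper semicontinuous at $s_0$. It is lower semicontinuous because $\cD$ is closed and its sections are intervals. Hence $b(s)<y_n\le\bar b(s)$ near $s_0$, and all assertions follow.
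\end{proof}

The next step takes the boundary beyond the parabolic exponent $1/2$, however small $\alpha$ is.

\begin{proposition}[Beyond the exponent $1/2$]\label{pr:beyond}
If $k,w\in\Lambda^\alpha$ with $0<\alpha\le1/4$, then $b\in\Lambda^{1/2+\alpha}$ on the set of non-degenerate times.
\end{proposition}

\begin{proof}
Work near $(s_0,b(s_0))$, with $s_0$ non-degenerate. There $f\le-c_0$ and $Q\ge0$, and convexity gives $H(s,y)\le(b(s)-y)Q(s,y)$ for $y\le b(s)$. Fix a small $\ell$. For $y<b(s)$ and $R\le\ell$, put
\[
d:=R+\sup_{r\le R^2}|b(s+r)-y| .
\]
By \eqref{eq:DPP} and \eqref{eq:Q},
\[
c_0\,\E[\tau_R]\le\E[H(Z_{\tau_R})]\le d\,\E[Q(Z_{\tau_R})]\le d\big(Q(s,y)+C\,\E[\tau_R]\big).
\]
Since $b$ is continuous, $d$ is small if $\ell$ and the neighborhood are small. We absorb the last term and use \eqref{eq:exit} to obtain
\begin{equation}\label{eq:key}
\E[\sigma\wedge R^2]\le C\,d\,Q(s,y).
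\end{equation}

Suppose that $|b(s')-b(s)|\le C|s'-s|^\eta$ near $s_0$ for some $\eta\in[0,1/2]$. This is true for $\eta=0$. Let $b(s)-|\eps|\le y<b(s)$ and $\tau=\tau_\ell$. Then \eqref{eq:key} gives $\E[\tau\wedge r]\le Cr^\eta Q(s,y)$ for $|\eps|\le r\le\ell^2$. The bound extends to all $r\ge|\eps|$, since $\tau\le\ell^2$. Considering $\tau\le|\eps|$ and $\tau>|\eps|$ separately, we see that
\[
\min\{\tau|\eps|^\alpha,|\eps|\tau^\alpha\}\le|\eps|\int_{|\eps|}^\infty(\tau\wedge r)\,r^{\alpha-2}\,\rd r .
\]
As $\alpha+\eta\le3/4$, the error term in Lemma \ref{lm:shift} is therefore at most $C_1|\eps|^{\alpha+\eta}Q(s,y)$, for a constant $C_1$.

With $\delta=C_1|\eps|^{\alpha+\eta}$, that lemma gives $H(s+\eps,y-\delta)\ge H(s,y)>0$, so $b(s+\eps)>y-\delta$. Let $y\uparrow b(s)$. Since $\eps$ can have either sign, $b$ has H\"older exponent $\alpha+\eta$ near $s_0$. Finitely many repetitions reach $\eta=1/2$, and one more gives the result.
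\end{proof}

\begin{proposition}[Gain of half a derivative]\label{pr:half}
Let $k,w\in\Lambda^\alpha$ with $\alpha>0$. Then $b\in\Lambda^{\alpha+1/2}$ on the set of non-degenerate times. Conversely, suppose that $w$ is smooth and that $b\in\Lambda^\gamma$, $\gamma>1/2$, on an open interval of such times. Then $k\in\Lambda^\lambda$ on that interval for every $0<\lambda<\gamma-1/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: an identity on the boundary.} Fix a non-degenerate $s_0$. Multiplying $b,k,w$ by a cutoff equal to one near $s_0$, we regard them as functions on $\R$ with the same regularity. Set
\[
q:=wb-k=-f(\cdot,b),\qquad \xi_r:=r^{-1/2}\Delta_rb,\qquad\psi(\xi):=\xi\phi(\xi).
\]
Then $q(s_0)>0$. With $\eta:=\min\{\alpha,1/4\}$, Proposition \ref{pr:beyond} gives $\|\xi_r\|_\infty+\|\Delta_rq\|_\infty\le Cr^\eta$ for $r\le1$.

Let $\zeta$ be smooth on $[0,\infty)$, equal to one near zero, and with sufficiently small support. Define
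\[
N(s,y):=\int_0^\infty\zeta(r)\,\E\big[f(Z_r)\Ind(y+B_r<b(s+r))\big]\,\rd r .
\]
The function $\LL N+f\Ind(y<b)$ is smooth, because $\zeta'$ vanishes near zero. By hypoellipticity of $\LL$, $H-N$ is smooth near $(s_0,b(s_0))$. Write $\Gamma:=\partial_{yy}(H-N)$. For $y=b(s)+\delta$ with $\delta>0$ small, we have $\partial_{yy}H=0$, and direct differentiation gives
\[
\partial_{yy}N=\int_0^\infty\zeta(r)\Big[\frac{\psi(\xi)}r\,q(s+r)+\frac{\phi(\xi)}{\sqrt r}\,w(s+r)\Big]\rd r,\qquad\xi=\xi_r(s)-\frac\delta{\sqrt r}.
\]
The function $r\mapsto\psi(\delta/\sqrt r)/r$ is the density of the hitting time of $\delta$ by $B$, so it concentrates at zero as $\delta\downarrow0$. Also, $\psi(\xi)+\psi(\delta/\sqrt r)$ is bounded by $Cr^\eta$ and tends to $\psi(\xi_r(s))$. Letting $\delta\downarrow0$, we obtain near $s_0$
\begin{equation}\label{eq:jump}
q=\int_0^\infty\zeta(r)\Big[\frac{\psi(\xi_r)}r\,q(\cdot+r)+\frac{\phi(\xi_r)}{\sqrt r}\,w(\cdot+r)\Big]\rd r+\Gamma(\cdot,b).
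\end{equation}

\emph{Step 2: the gain.} Suppose that $b\in\Lambda^\gamma$ with $1/2+\eta\le\gamma<\alpha+1/2$, and put $\lambda:=\min\{\alpha,\gamma-1/2+\eta/2\}$. Then $q$, $w$, and $\Gamma(\cdot,b)$ are in $\Lambda^\lambda$, and (Z2) gives $\|\xi_r\|_\lambda\le Cr^{-\eta/2}$. Write $\psi(\xi)=\phi(0)\xi+\xi^2\chi(\xi)$, where $\chi$ is smooth and $\chi(0)=0$. The bracket in \eqref{eq:jump} equals
\[
\phi(0)\,q\,\frac{\Delta_rb}{r^{3/2}}+\frac1r\Big\{\phi(0)\,\xi_r\,\Delta_rq+\xi_r^2\chi(\xi_r)\,q(\cdot+r)+\sqrt r\,\phi(\xi_r)\,w(\cdot+r)\Big\}.
\]
By (Z1), the three terms in braces have $\Lambda^\lambda$ norms $O(r^{\eta/2})$, $O(r^{3\eta/2})$, and $O(r^{(1-\eta)/2})$. These are integrable against $\rd r/r$. Dividing \eqref{eq:jump} by $q$, we conclude that
\[
Pb:=\int_0^\infty\zeta(r)\,r^{-3/2}\Delta_rb\,\rd r\ \in\Lambda^\lambda\quad\text{near }s_0.
\]
The symbol of $P$ is $\int_0^\infty\zeta(r)r^{-3/2}(e^{i\omega r}-1)\,\rd r$. It is smooth, and for $|\omega|\ge1$ it equals $-2\sqrt\pi(-i\omega)^{1/2}$ plus a constant and a rapidly decreasing function. So $P$ is elliptic of order $1/2$. By (Z3), $b\in\Lambda^{\min\{\alpha+1/2,\gamma+\eta/2\}}$. Finitely many repetitions prove the first assertion.

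\emph{Step 3: the converse.} Now $\|\xi_r\|_\lambda\le Cr^{\eta'}$ for some $\eta'>0$, by (Z2). Hence the terms of \eqref{eq:jump} containing $w$ and $\Gamma$ are in $\Lambda^\lambda$. Split $\zeta=\sum_j\zeta_j$ with a smooth dyadic partition, so that $\zeta_j$ is supported where $r\asymp2^{-j}$, and set
\[
q_j(s):=\int_s^\infty\frac{\zeta_j(v-s)}{v-s}\,\psi\Big(\frac{b(v)-b(s)}{\sqrt{v-s}}\Big)\,q(v)\,\rd v .
\]
If $q\in\Lambda^{\lambda'}$ with $0<\lambda'<\lambda$, the substitution $v=s+r$ and (Z1) give $\|q_j\|_{\lambda'}\le C2^{-j\eta'}$. On the other hand, $q_j$ is a smooth function of $(s,b(s))$ whose derivatives of any fixed order are bounded by a power of $2^j$. So $\|q_j\|_\gamma\le C2^{jn}$, with $n$ depending only on $\gamma$.

By (Z2), $\sum_jq_j$ converges in $\Lambda^{\lambda'+\vartheta(\gamma-\lambda')}$ for $\vartheta:=\eta'/(2n+2\eta')$. Thus $q\in\Lambda^{\min\{\lambda,\lambda'+\vartheta/2\}}$. We start from the H\"older continuity of $q$ and reach $q\in\Lambda^\lambda$ in finitely many steps. Finally, $k=wb-q$.
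\end{proof}

\section{The mean-reverting case}\label{sec:reverting}

Let $X$ be mean-reverting. Then $k$ and $w$ are continuous on $[s_*,\infty)$, $w>0$, and $f(s,y)=w(s)(g(s)-y)$ with $g:=k/w$. Since $\rd t/\rd s=1/(s^2\wt h'(t))$, as $s\to\infty$ we have
\begin{equation}\label{eq:wg}
w(s)=\wt\beta(T)s^{-2}\big(1+O(s^{-1})\big),\qquad g(s)\to g_\infty:=\frac{m'(T)}{\wt\beta(T)\wt h'(T)}.
\end{equation}
In particular, $w(s)\asymp s^{-2}$ and $|g|\le M$ for some constant $M$.

\begin{lemma}[A weighted moment bound]\label{lm:moment}
For every stopping time $\tau$ and every $s>0$,
\[
\E\int_0^\tau\frac{|B_r|}{(1+r)^2}\,\rd r\le C\,\E\big[(\tau\wedge1)^{3/2}\big],\qquad \E\int_0^\tau\frac{|B_r|}{(s+r)^2}\,\rd r\le C\sqrt s\ \E\int_0^\tau\frac{\rd r}{(s+r)^2}.
\]
\end{lemma}

\begin{proof}
Let $B^*:=\sup_{r\le\tau\wedge1}|B_r|$ and $\Theta:=(\tau\wedge1)^{3/2}+(B^*)^3$. The integral over $r\le1$ is at most $(\tau\wedge1)B^*\le\Theta$. For $r>1$,
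\[
\E[|B_r|\Ind(\tau>r)]\le\E[(|B_1|+\sqrt r)\Ind(\tau>1)]\le2\sqrt r\,\E[\Theta].
\]
The Burkholder--Davis--Gundy inequality gives the first bound. The second follows by scaling, since $(\tau\wedge1)^{3/2}\le2\int_0^\tau(1+r)^{-2}\,\rd r$.
\end{proof}

\begin{proposition}[Global regularity of the OSB]\label{pr:global}
We have $\cD=\{y\ge b(s)\}$, where $b$ is continuous and $g(s)\le b(s)\le C\sqrt s$. Suppose that $k,w\in\Lambda^\alpha$. If $\alpha>1/2$, then $b>g$ and $b\in\Lambda^{\alpha+1/2}$. If $\alpha\le1/2$, then $b\in\Lambda^\alpha$, and this exponent cannot be increased, even when $w(s)=s^{-2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:H}, $H$ is non-increasing in $y$. Lemma \ref{lm:moment} gives $\E[A_\tau]\le(M-y+C\sqrt s)\,\E[\int_0^\tau w(s+r)\,\rd r]$, and $f\le0$ on $\cD$. This proves the shape of $\cD$ and the bounds on $b$.

Since $Q\ge0$, \eqref{eq:Q} gives $Q(s,y)\ge c_0\E[\tau_\ell]$ locally. If $\varpi$ is a local modulus of continuity of $k$ and $w$, then $\omega_\eps(r)\le2r\varpi(|\eps|)$. Applying Lemma \ref{lm:shift} with $y\uparrow b(s)$, as in Proposition \ref{pr:beyond}, we get
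\[
|b(s+\eps)-b(s)|\le C\big(\varpi(|\eps|)+|\eps|^{3/4}\big)
\]
locally. This gives continuity, and $b\in\Lambda^\alpha$ for $\alpha\le1/2$. For $\alpha>1/2$, Lemma \ref{lm:drift} shows that all times are non-degenerate, and Proposition \ref{pr:half} applies.

For sharpness, let $\alpha\le1/2$, $s_*=1$, and $w(s)=s^{-2}$. Take $g(s)=(2-s)^\alpha$ on $[1,2]$ and $g(2+r)=-N(r\wedge1)^\alpha$ for $r\ge0$. This corresponds to a standard Brownian bridge plus a function $m$ with $m'=g\circ h$. Starting from $(2,0)$, Lemma \ref{lm:moment} gives
\[
\E[A_\tau]\le C\,\E[(\tau\wedge1)^{3/2}]-c_0N\,\E[(\tau\wedge1)^{1+\alpha}]\le0
\]
for all $\tau$, if $N$ is large. So $b(2)\le0$, and $b(s)-b(2)\ge g(s)=(2-s)^\alpha$ for $s<2$.
\end{proof}

\begin{proposition}[The OSB at infinity]\label{pr:horizon}
As $s\to\infty$, $b(s)=K\sqrt s+g_\infty+o(1)$.
\end{proposition}

\begin{proof}
\cite{Shepp} proved that immediate stopping maximizes $\E[(y+B_\tau)/(s+\tau)]$ if and only if $y\ge K\sqrt s$. Equivalently, $\E\int_0^\tau(s+r)^{-2}(-y-B_r)\,\rd r\le0$ for all $\tau$ if and only if $y\ge K\sqrt s$.

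Fix $\eps\ne0$ and start from $y=K\sqrt s+g_\infty+\eps$. By \eqref{eq:wg} and Lemma \ref{lm:moment},
\[
\frac{\E[A_\tau]}{\wt\beta(T)}=\E\int_0^\tau\frac{-K\sqrt s-\eps-B_r}{(s+r)^2}\,\rd r+o(1)\,\E\int_0^\tau\frac{\rd r}{(s+r)^2},
\]
where $o(1)$ is uniform in $\tau$. Take $s$ so large that this factor is at most $|\eps|/2$ in absolute value. Then the expression is non-positive for all $\tau$ if $\eps>0$, and positive for some $\tau$ if $\eps<0$.
\end{proof}

We turn to uniqueness. For a Borel function $c:[s_*,\infty)\to\R$, write $H^c:=H^\cE$ with $\cE=\{y\ge c(s)\}$. The free-boundary equation is
\begin{equation}\label{eq:fb}
H^c(s,c(s))=0,
\end{equation}
and $b$ solves it by Proposition \ref{pr:rep}. With $\xi:=(c(s+r)-y)/\sqrt r$, Gaussian integration gives
\begin{align}
H^c(s,y)&=\int_0^\infty w(s+r)\big[\sqrt r\,\phi(\xi)+(g(s+r)-y)\Phi(\xi)\big]\,\rd r,\label{eq:Hc}\\
\partial_yH^c(s,y)&=\int_0^\infty w(s+r)\Big[\xi\phi(\xi)-\Phi(\xi)-(g(s+r)-y)\frac{\phi(\xi)}{\sqrt r}\Big]\rd r.\label{eq:Hcy}
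\end{align}

\begin{proposition}[Uniqueness among continuous functions]\label{pr:uniqC}
If $c$ is continuous and satisfies \eqref{eq:fb} for all $s$, then $c=b$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:char}, $H^c=0$ on $\cE$, so $Q^c:=-\partial_yH^c$ also vanishes there. Outside $\cE$ we have $\LL Q^c=-w$, and \eqref{eq:Hcy} gives $|Q^c(s,y)|\le C(s^{-1}+|y|s^{-3/2})$. Let $\tau$ be the entry time into $\cE$. Stopping at $\tau\wedge R$ and letting $R\to\infty$ yields
\[
Q^c(s,y)=\E\Big[\int_0^\tau w(s+r)\,\rd r\Big]>0\qquad\text{for }y<c(s).
\]
Hence $H^c>0$ outside $\cE$.

If $f(s,c(s))>0$, then \eqref{eq:mart}, stopped at $\rho_R$ with $R$ small, gives $H^c(s,c(s))\ge\E[H^c(Z_{\rho_R})]>0$. This contradicts \eqref{eq:fb}. So $f\le0$ on $\cE$, and Proposition \ref{pr:char} gives $\cE=\cD$.
\end{proof}

For a measurable candidate, a path can leave $\cE$ without touching the graph of $c$, so this argument is not available. We prove instead that the positive part of $H^c$ is monotone in space.

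\begin{proposition}[Uniqueness among measurable functions]\label{pr:uniqB}
Assume that $b>g$ on $[s_*,\infty)$. A Borel function $c$ satisfies \eqref{eq:fb} for almost every $s$ if and only if $c=b$ almost everywhere.
\end{proposition}

\begin{proof}
If $c=b$ a.e., then $H^c=H$ and \eqref{eq:fb} holds a.e. We prove the converse.

\emph{Step 1: preliminary bounds.} The function $\Phi(\xi)-\xi\phi(\xi)$ is positive on $\R$ and bounded away from zero on $[-1,\infty)$. For $y\le-M$, \eqref{eq:Hc} and \eqref{eq:Hcy} therefore give $H^c>0$ and $\partial_yH^c<0$. In particular, $c>-M$ a.e. For $|y|\le M$ we then have $\xi\ge-1$ for a.e.\ $r\ge4M^2$, so $\partial_yH^c\le-c_0s^{-1}+Cs^{-3/2}$. Thus
\begin{equation}\label{eq:dec}
\partial_yH^c(s,y)<0\quad\text{for all }y\le M\text{ and all large }s.
\end{equation}
Define
\[
\Psi(s):=\sup_{y\le y'}\big[H^c(s,y')^+-H^c(s,y)^+\big]\ge0 .
\]
The supremum can be restricted to $y\ge-M$, and
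\[
H^c(s,y')\le\int_0^\infty w(s+r)\,\E[(M-y'-B_r)^+]\,\rd r .
\]
This bound tends to zero as $y'\to\infty$, locally uniformly in $s$. So $\Psi$ is continuous, and the supremum is attained when it is positive. Together with \eqref{eq:dec}, the bound also gives $\Psi(s)=O(s^{-1/2})$.

\emph{Step 2: monotonicity.} Suppose that, for some $S$,
\begin{equation}\label{eq:hyp1}
\partial_yH^c(s,y)<0\quad\text{whenever }s\ge S\text{ and }y\le g(s).
\end{equation}
We show that $\Psi=0$ on $[S,\infty)$. Let $s\ge S$ and suppose that $\Psi(s)>0$ is attained at $y<y'$. Then $H^c(s,\cdot)$ has a positive local maximum at $y'$, so $y'>g(s)$ by \eqref{eq:hyp1}. Choose $\eps>0$ such that $H^c>0$ and $f<0$ on $[s,s+\eps]\times[y'-\eps,y'+\eps]$. By \eqref{eq:mart}, for $x\in\{y,y'\}$,
\begin{equation}\label{eq:step}
H^c(s,x)=\E\Big[H^c(s+\delta,x+B_\delta)+\int_0^\delta f(s+r,x+B_r)\Ind(x+B_r<c(s+r))\,\rd r\Big].
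\end{equation}
The event $\{\sup_{r\le\delta}|B_r|>\eps\}$ contributes $o(\delta)$, since $H^c$ and $f$ grow at most linearly in space. There are two cases.

Suppose first that, along a sequence $\delta\downarrow0$, the function $H^c(s+\delta,\cdot)$ is non-positive somewhere in $(-\infty,y']$. Such a point lies below $y'-\eps$, so $H^c(s+\delta,\cdot)\le\Psi(s+\delta)$ on $[y'-\eps,\infty)$. Then \eqref{eq:step} at $y'$ gives, along this sequence,
\[
\Psi(s)\le H^c(s,y')\le\Psi(s+\delta)+o(\delta).
\]

Otherwise, $H^c>0$ on $(s,s+\delta_0)\times(-\infty,y'+\eps]$ for some $\delta_0>0$. Then $H^c(s,y)\ge0$, and \eqref{eq:fb} forces $c>y'+\eps$ a.e.\ on $(s,s+\delta_0)$. Subtract \eqref{eq:step} at $y$ from \eqref{eq:step} at $y'$. Outside the exceptional event, both indicators equal one and both terminal values are positive. As $f$ decreases in space, we again get $\Psi(s)\le\Psi(s+\delta)+o(\delta)$.

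So the upper right Dini derivative of $\Psi$ is non-negative wherever $\Psi>0$ on $[S,\infty)$. A positive value of $\Psi$ could therefore never decrease. Since $\Psi(s)\to0$, we conclude that $\Psi=0$ on $[S,\infty)$.

\emph{Step 3: comparison with $b$.} Keep assuming \eqref{eq:hyp1}. For a.e.\ $s\ge S$, Step 2 and \eqref{eq:fb} show that $H^c(s,y)>0$ implies $y<c(s)$. Stopping \eqref{eq:mart} at the first time $\tau$ when $H^c(Z)\le0$ gives $H^c\le\E[A_\tau]\le H$ for $s\ge S$.

Suppose that $\{c>b\}\cap[S,\infty)$ has positive measure. Choose $s$ in this set such that \eqref{eq:fb} holds and the set has positive measure to the right of $s$. Start at $y=c(s)$ and let $\tau$ be the hitting time of the graph of $b$. Then
\[
0=\E\Big[\int_0^\tau f(Z_r)\Ind(y+B_r<c(s+r))\,\rd r+H^c(Z_\tau)\Big].
\]
Here $H^c(Z_\tau)\le0$. Above $b$ we have $f<0$, and the killed BM has a positive density because $b$ is continuous. The right side is thus negative, a contradiction. Hence $c\le b$ a.e.\ on $[S,\infty)$.

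Assume in addition that
\begin{equation}\label{eq:hyp2}
H^c(s,g(s))>0\quad\text{for }s\ge S.
\end{equation}
With \eqref{eq:hyp1}, this gives $c>g$ a.e.\ on $[S,\infty)$. Starting from time $S$,
\[
0\ge H^c-H=\E\int_0^\infty|f(Z_r)|\,\Ind\big(c(S+r)\le y+B_r<b(S+r)\big)\,\rd r .
\]
Therefore $c=b$ a.e.\ on $[S,\infty)$.

\emph{Step 4: continuation from infinity.} For large $S$, \eqref{eq:hyp1} holds by \eqref{eq:dec}. So $-M<c(s)\le b(s)\le C\sqrt s$ for a.e.\ $s\ge S$. In \eqref{eq:Hc} with $y=g(s)$, $\xi$ is then bounded for a.e.\ $r\ge s$. This gives $H^c(s,g(s))\ge c_0s^{-1/2}-Cs^{-1}$, so \eqref{eq:hyp2} also holds for large $S$.

Let $S_0\ge s_*$ be the smallest time such that $c=b$ a.e.\ on $[S_0,\infty)$. Then $H^c=H$ for $s\ge S_0$. Since $b>g$, both \eqref{eq:hyp1} and \eqref{eq:hyp2} hold with $S=S_0$. By Step 1, only the compact range $-M\le y\le g(s)$ needs checking in \eqref{eq:hyp1}. If $S_0>s_*$, continuity of $H^c$ and $\partial_yH^c$ would thus give both conditions for a smaller $S$, and Step 3 would contradict the choice of $S_0$. So $S_0=s_*$.
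\end{proof}

\section{Solution of the original OSP}\label{sec:original}

Let $\sD:=\{(t,x):t<T,\ V(t,x)=x\}$. For a Borel set $\sS\subset[0,T)\times\R$, define
\[
U^\sS(t,x):=z-\mathsf E_{t,x}\Big[\int_t^T\Ind\big((u,X_u)\in\sS\big)\Big(\rd m(u)+(X_u-m(u))\frac{\rd\beta(u)}{\beta(u)}\Big)\Big].
\]
If the sections of $\sS$ are intervals with endpoints $\oc(u)\le\bar\oc(u)$, this is explicit. With $y$ as in \eqref{eq:change},
\begin{equation}\label{eq:U}
\begin{aligned}
U^\sS(t,x)=z&-\int_t^T\big[\Phi(\bar\xi_u)-\Phi(\xi_u)\big]\big(\rd m(u)+y\,\rd\beta(u)\big)\\
&-\int_t^T\sqrt{h(u)-h(t)}\,\big[\phi(\xi_u)-\phi(\bar\xi_u)\big]\,\rd\beta(u),
\end{aligned}
\qquad \xi_u:=\frac{\oc(u)-m(u)-\beta(u)y}{\beta(u)\sqrt{h(u)-h(t)}}.
\end{equation}
Here $\bar\xi_u$ is defined in the same way from $\bar\oc$, and both are $\infty$ on empty sections. For $\sS=\{x\ge\oc(t)\}$ we write $U^\oc$. The equation
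\begin{equation}\label{eq:volterra}
\oc(t)=U^\oc(t,\oc(t)),\qquad t\in[0,T),
\end{equation}
is the Volterra equation studied by \cite{ADGb}.

\begin{theorem}[Solution of the OSP]\label{th:solution}
Let $X$ be a GMB with $\wt m$ and $\wt\beta$ of bounded variation.
\begin{itemize}
\item[(i)] Each section $\sD_t$ is empty or a closed interval with endpoints $-\infty<\ob(t)\le\bar\ob(t)\le\infty$. It is optimal in \eqref{eq:V} to stop on entering $\sD$, or at $T$ if this never happens. We have $V=U^\sD$, so each finite endpoint solves $x=U^\sD(t,x)$. Moreover, $\sD$ is the only relatively closed set $\sS$ on which the drift is non-positive and for which $U^\sS=x$ on $\partial\sS$ and $U^\sS>x$ outside $\sS$.
\item[(ii)] If $X$ is mean-reverting, then $\sD=\{x\ge\ob(t)\}$, $\ob\ge\kappa$, and $\ob$ is the only continuous solution of \eqref{eq:volterra}. As $t\uparrow T$,
\[
\ob(t)=z+K\Big(\int_t^T\nu^2(u)\,\rd u\Big)^{1/2}+o(T-t).
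\]
\item[(iii)] If $X$ is mean-reverting and its coefficients are in $\Lambda^\alpha$ on $[0,T)$ with $\alpha>1/2$, then $\ob>\kappa$. For every mean-reverting $X$ with $\ob>\kappa$ on $[0,T)$, a Borel function $\oc:[0,T)\to\R$ solves \eqref{eq:volterra} almost everywhere if and only if $\oc=\ob$ almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
If $\cE$ is the image of $\sS$ under \eqref{eq:change}, then $U^\sS(t,x)-x=H^\cE(s,y)$, because $x+\E[A_\infty]=z$. So (i) follows from Propositions \ref{pr:first}--\ref{pr:char}.

Where $X$ has coefficients,
\begin{equation}\label{eq:dictionary}
k\circ h=\frac{m'}{h'},\qquad w\circ h=\frac{\theta\beta}{h'},\qquad f(s,y)=\frac{\mu(t,x)}{h'(t)},\qquad\ob=m+\beta\cdot(b\circ h).
\end{equation}
If $\mu_0,\theta,\nu\in\Lambda^\alpha$, the equations $\beta'=-\theta\beta$, $m'=\mu_0-\theta m$, and $h'=\nu^2/\beta^2$ give $\beta,m,h\in\Lambda^{1+\alpha}$. Then $k,w\in\Lambda^\alpha$ by (Z4). Propositions \ref{pr:global}, \ref{pr:uniqC}, and \ref{pr:uniqB} now give (ii) and (iii), except for the expansion.

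For the expansion, Proposition \ref{pr:horizon} and $s^{-1}=\wt h(T)-\wt h(t)$ give
\[
\ob(t)=m(t)+\frac{\wt\beta(t)g_\infty}s+K\frac{\wt\beta(t)}{\sqrt s}+o(T-t).
\]
By \eqref{eq:wg}, the first two terms add up to $z+o(T-t)$. Finally, $\wt\beta^2(t)/s=(1+O(T-t))\int_t^T\nu^2$.
\end{proof}

\begin{remark}
Some inequality is needed in (i), because the empty set satisfies the boundary equations vacuously. Null sets are unavoidable in (iii), because raising $\ob$ on a null set produces another solution of \eqref{eq:volterra}.
\end{remark}

\begin{theorem}[Sharp regularity of the OSB]\label{th:regularity}
Let $\alpha>0$, and let $X$ have coefficients $\mu_0,\theta,\nu\in\Lambda^\alpha$ on a relatively open interval $I\subset[0,T)$.
\begin{itemize}
\item[(i)] The set $I_0$ of times $t\in I$ at which $\sD_t$ has non-empty interior and $\mu(t,\ob(t))\ne0$ is relatively open, and $\ob\in\Lambda^{\alpha+1/2}$ on $I_0$. If $\alpha>1/2$, the condition $\mu(t,\ob(t))\ne0$ can fail only when $\mu(t,\cdot)\equiv0$. The same holds for $\bar\ob$ at times where it is finite.
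\item[(ii)] If $X$ is mean-reverting and $I=[0,T)$, then on all of $[0,T)$
\[
\ob\in\Lambda^\alpha\ \text{ if }\alpha\le\tfrac12,\qquad\qquad\ob\in\Lambda^{\alpha+1/2}\ \text{ if }\alpha>\tfrac12 .
\]
\item[(iii)] If $\theta$ and $\nu$ are smooth and $\ob\in\Lambda^\gamma$, $\gamma>1/2$, on an open subinterval of $I_0$, then $\mu_0\in\Lambda^\lambda$ there for every $0<\lambda<\gamma-1/2$.
\item[(iv)] For no $\alpha$ can the exponent in (ii) be increased, even for a Brownian bridge plus a deterministic function.
\end{itemize}
\end{theorem}

\begin{proof}
As in the previous proof, $k,w\in\Lambda^\alpha$ and $m,\beta,h\in\Lambda^{1+\alpha}$. By \eqref{eq:dictionary} and (Z4), part (i) follows from Lemma \ref{lm:drift} and Propositions \ref{pr:cont} and \ref{pr:half}. Part (ii) follows from Proposition \ref{pr:global}.

In (iii), $\beta$, $h$, and $w$ are smooth. If $\mu_0\in\Lambda^{\lambda'}$, then $m\in\Lambda^{1+\lambda'}$ and $b\in\Lambda^{\min\{\gamma,1+\lambda'\}}$. By Proposition \ref{pr:half}, $k$ is in $\Lambda^\lambda$ for $\lambda<\min\{\gamma-1/2,\lambda'+1/2\}$, and hence so is $\mu_0$. Iterating from $\lambda'=\alpha$ proves (iii).

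For (iv) with $\alpha\le1/2$, use the example in Proposition \ref{pr:global}. For $\alpha>1/2$, add to a Brownian bridge a function $m$ such that $m'\in\Lambda^\alpha$ on $[0,T]$, but $m'$ is not in $\Lambda^\lambda$ for any $\lambda>\alpha$ on any interval. Then apply (iii).
\end{proof}

\begin{remark}
The setting of \cite{ADGb} falls under $\alpha=1$. There $\ob$ has a locally $1/2$-H\"older derivative on $[0,T)$, and Theorem \ref{th:solution}(iii) applies. The exponent is optimal within that setting, since the last example can be chosen with $m\in C^2$. The expansion in Theorem \ref{th:solution}(ii) shows that $\ob$ is never Lipschitz up to $T$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusions}

For mean-reverting bridges, Theorem \ref{th:regularity} gives the optimal regularity of the OSB for every $\alpha>0$. The jump at $\alpha=1/2$ has a simple cause. Above this exponent, Brownian fluctuations dominate those of $\kappa$ and keep the boundary strictly above it, where it gains half a derivative. At or below this exponent, the boundary can touch $\kappa$ and inherit its roughness.

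Some cases are not covered. If $\wt m$ or $\wt\beta$ has unbounded variation, the integrals in \eqref{eq:U} are in general undefined, and we give no substitute. When $\theta$ changes sign, we make no regularity claim at times outside $I_0$, such as those where the two boundaries meet. When the OSB touches $\kappa$, we prove uniqueness only among continuous functions, and we do not know whether other measurable solutions exist.

\end{document}
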